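\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\on}{\operatorname}
\nc{\wh}{\widehat}
\nc{\ol}{\overline}
\nc{\BG}{{\mathbb G}}
\nc{\BH}{{\mathbb H}}
\nc{\BC}{{\mathbb C}}
\nc{\BZ}{{\mathbb Z}}
\nc{\BR}{{\mathbb R}}
\nc{\BV}{{\mathbb V}}
\nc{\bK}{{\mathbf K}}
\nc{\bG}{{\mathbf G}}
\nc{\bH}{{\mathbf H}}
\nc{\bP}{{\mathbf P}}
\nc{\bQ}{{\mathbf Q}}
\nc{\bI}{{\mathbf I}}
\nc{\bT}{{\mathbf T}}
\nc{\sH}{{\mathsf H}}
\nc{\Rep}{\on{Rep}}
\nc{\Hom}{\on{Hom}}
\nc{\End}{\on{End}}
\nc{\Coinv}{\on{Coinv}}
\nc{\Inv}{\on{Inv}}
\nc{\res}{\on{res}}
\nc{\ev}{\on{ev}}
\nc{\plim}{\underset{\longleftarrow}{\text{``lim''}}\,}

\begin{document}

\title[Hecke algebras of bounded subgroups]
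{Hecke algebras of bounded subgroups \\ over a 2-dimensional local field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\ssec{}

Let $\bK$ be a non-archimedean local field and $G$ a split reductive group.
Fix a central extension $\wh\BG$ of $\BG=G(\bK((t)))$ by $\bK^*$ and a character
$c$ of $\bK^*$. Gaitsgory and Kazhdan \cite{GK1} attached to these data a category
$\Rep_c(\wh\BG)$ of representations on pro-vector spaces. There is no Haar measure
on $\BG$, so the Hecke algebra $E(\BG,H)_c$ of a subgroup $H\subset\wh\BG$ is defined
as the algebra of endomorphisms of the functor of coinvariants
$\Coinv_H:\Pi\mapsto\Pi_H$.

\medskip

The main theorem of \cite{GK2} (Theorem 3.3 there) describes this algebra through a
single object. The regular representation $M=M_c(\BG)$ carries a commuting action of
a second extension $\wh\BG'$, and evaluation on $M$ gives a homomorphism
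\begin{equation}\label{the map}
E(\BG,H)_c\to\End_{\wh\BG'}(M_H).
\end{equation}
The theorem says that \eqref{the map} is an isomorphism if $H$ is quasi pro-unipotent.
This hypothesis makes $\Coinv_H$ exact, and the proof depends on that. It excludes
every parahoric subgroup, in particular $\bP=G(\bK[[t]])$.

\ssec{}

We determine all the subgroups for which \eqref{the map} is an isomorphism, and we
compute the algebra for $H=\bP$. The paper has three parts.

\medskip

The first part consists of Sections \ref{sect bounded}--\ref{sect proof}. Its result,
Theorem \ref{main}, is a dichotomy:

\smallskip

\noindent{\it If $H$ is bounded, then \eqref{the map} is an isomorphism. If $H$ is
unbounded, then $M_H=0$.}

\smallskip

\noindent Thus \eqref{the map} fails for every unbounded $H$ whose Hecke algebra is
non-zero. In place of exactness we use the following fact. A bounded subgroup lies in the
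stabilizer $\bQ$ of a point of the building, and the map from a representation to
the one induced from $\bQ$ splits over $\bQ$.

\medskip

The second part is Section \ref{sect limit}. In \cite[Sect. 3.7]{GK2} it is asked for
which $H$ the algebra $E(\BG,H)_c$ stays the same if the pro-vector space $\Pi_H$ is
replaced by its projective limit. Theorem \ref{limit} shows that this holds for
every bounded $H$, which includes all the groups considered there.

\medskip

The third part occupies Sections \ref{sect spherical}--\ref{sect center}.
Theorem \ref{spherical} gives a basis and the multiplication table of
$E(\BG,\bP)_c$, for every $G$ and every level. For semi-simple $G$ and unramified $c$,
Braverman and Kazhdan \cite[Conjectures 1.10, 1.12, 1.13]{BK} conjectured that:
\begin{itemize}
\item this algebra is commutative, and equals $\BC$ unless $c$ differs from the
critical character by one of finite order;
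\item at the critical level it is the semigroup algebra of the dominant coweights;
\item the center of the Cherednik algebra maps onto it.
\end{itemize}
We prove these conjectures in Corollary \ref{BK} and Theorem \ref{center}. The last one
is proved for $G$ almost simple and simply connected, which is the setting in which
Kapranov \cite{Ka} realizes the Cherednik algebra.

\ssec{Earlier work}

The idea of embedding $\Pi$ in an induced representation, and of covering the latter
by $M\otimes\Pi$, is taken from \cite{GK2}, where it is modelled on work of Positselski
(see \cite{Po}). The operators of Section \ref{sect spherical} were constructed at the
critical level in \cite{BK}, where they are shown to span a semigroup algebra.
Hecke algebras of this kind are also used in \cite{BKPW}, where their elements are
described by adjunction. Convergence is deduced in \cite{BK} from the singularities
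of Schubert varieties. We use instead the Gindikin--Karpelevich reduction to rank one.
The central elements of Section \ref{sect center} come from Cherednik's duality \cite{Ch}.

We do not compute $E(\BG,H)_c$ for unbounded $H$. Nor do we address Conjecture 1.5 of
\cite{BK}, which concerns invariants under the unbounded group $G(O((t)))$.

\ssec{Notation}

We write $O\subset\bK$ for the ring of integers, $\varpi$ for a uniformizer, and $q$ for
the order of the residue field. We fix a split maximal torus $T$ and a Borel subgroup
$TN$. The coweight lattice is $\Lambda$, the Weyl group is $W$, and $\rho$ is the half-sum
of the positive roots. Boldface letters denote groups of $\bK$-points: $\bI\subset\bP$ is the
Iwahori subgroup, $\bI^0$ its pro-unipotent radical, and $\bG^n$ the $n$-th congruence subgroup.

As in \cite{GK1}, $\wh\BG$ comes from an algebraic central extension of $G((t))$ by $G_m$,
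split over $G[[t]]$. We use the splitting to regard $\bP$ as a subgroup of $\wh\BG$.
The preimage in $\wh\BG$ of $Y\subset\BG$ is $\wh Y$.

For a profinite set $Z$, the space of locally constant functions on it is $C(Z)$.
Tensor products of pro-vector spaces are taken termwise. A pro-vector space is {\it strict} if it
can be given by a system with surjective transition maps. Numbered references to
\cite{GK2} and \cite{BK} follow the arXiv versions.

\section{Bounded subgroups}\label{sect bounded}

\ssec{}\label{def coinv}

A subset of $\BG$ or $\wh\BG$ is {\it bounded} if its image in the affine Grassmannian
$\BG/\bP$ lies in a subscheme of finite type. A {\it Schubert set} is a finite union $Y$ of
$\bI$-double cosets that is closed under the Bruhat order. The spaces $\wh Y/\bG^n$ are
second countable, locally compact and totally disconnected. We give $\wh Y$ the
topology of their projective limit.

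An action of $\wh\BG$ on a pro-vector space $\Pi$ means the following. Let $u$ be a map from
$\Pi$ to a vector space, and $Y$ a Schubert set. Then $(y,v)\mapsto u(yv)$ is given by a
locally constant function on $\wh Y/\bG^n\times V$, linear in $v$, for some $n$ and some
term $V$ of $\Pi$. Identities between such functions, associativity for example, are
required to hold after passing to a deeper term.

Let $H\subset\wh\BG$ be any subgroup. We call $u$ {\it $H$-invariant} if for every $Y$ there
is a term on which $u(hv)=u(v)$ for all $h\in H\cap\wh Y$. The invariant maps are
those that factor through a certain quotient $\Pi_H$ of $\Pi$. This is the space of
coinvariants, in the sense of \cite[Sect. 1.9]{GK2}, of the ind-object formed by the
discrete sets $H\cap\wh Y$.

The theorem of \cite{GK2} is stated for group-objects of $\on{Pro}({\mathbf{Set}})$, where
${\mathbf{Set}}$ is the category of ind-profinite sets. These are covered by the above definition:

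\begin{lem}\label{group objects}
Let $\BH$ be a weakly strict group-object of $\on{Pro}({\mathbf{Set}})$, for instance a
quasi pro-unipotent one, with a homomorphism to $\wh\BG$. Then $\Coinv_\BH=\Coinv_H$ for
some bounded subgroup $H\subset\wh\BG$.
\end{lem}

\begin{proof}
Write $\BH=\plim\bH^l$ with weakly surjective transition maps. This means that
pull-back of locally constant functions is injective. The map $\BH\to\wh\BG$ factors through some
$\wh Y$. For each $n$ and all large $l$ we get a map $\bH^l\to\wh Y/\bG^n$. By weak surjectivity,
the closure $H_n$ of its image does not depend on $l$.

The $H_n$ are completely metrizable, and the maps $H_{n+1}\to H_n$ have dense image. By the
topological Mittag-Leffler theorem, $H=\varprojlim H_n\subset\wh Y$ has dense image
in each $H_n$. It is a subgroup, by continuity of multiplication and inversion. Finally, the locally
constant function $y\mapsto u(yv)-u(v)$ vanishes on the image of $\bH^l$ if and only
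if it vanishes on $H_n$, that is, on $H$.
\end{proof}

\ssec{Standard subgroups}\label{standard}

By a {\it standard subgroup} $\bQ\subset\BG$ we mean the stabilizer of a point of the
closed fundamental alcove in the extended Bruhat--Tits building of $G$ over $\bK((t))$.
An example is $\bP$. By the fixed point theorem \cite[\S 3.2]{BT}, every bounded subgroup of
$\wh\BG$ is conjugate to a subgroup of some $\wh\bQ$.

The group $\bQ$ contains a standard parahoric subgroup of finite index, and the quotient
embeds in the group of components of the affine flag variety. Hence $\BG/\bQ$ is the set of
$\bK$-points of a union of components of a partial affine flag variety. If $Y$ is a Schubert set with
$Y\bQ=Y$, then $Y/\bQ$ is profinite. The projection $\wh Y\to Y/\bQ$ has local sections, and
therefore a global continuous section.

The letter $U$ will run over the Moy--Prasad subgroups of $\bQ$ contained in $\bG^1$. This
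family and the family $\bG^n$ are mutually cofinal. Each $U$ is normal in $\wh\bQ$, since a
pro-unipotent group has no non-trivial algebraic characters. A {\it smooth} representation of
$\wh\bQ$ is a smooth representation of some $\wh\bQ/U$ with central character $c$.

By \cite[Proposition 2.4]{GK1}, $\Rep_c(\wh\bQ)$ is the category of pro-objects in the
category of smooth representations. For $H\subset\wh\bQ$ the definition gives
\begin{equation}\label{termwise}
(\plim\pi_j)_H=\plim(\pi_j)_H.
\end{equation}
So for bounded $H$ the functor $\Coinv_H$ is right exact, commutes with filtered projective
limits, and satisfies $(\Pi\otimes\BV)_H=\Pi_H\otimes\BV$ for any pro-vector space $\BV$.

\ssec{Induction}\label{induction}

We use the induction functor of \cite[Sect. 3]{GK1}, for an arbitrary standard $\bQ$. Let
$\pi$ be smooth, and let $Y=Y\bQ$ be a Schubert set. Define $i_Y(\pi)$ to be the space of locally constant
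functions $f:\wh Y\to\pi$ with $f(yx)=x^{-1}f(y)$ for $x\in\wh\bQ$. A section over $Y/\bQ$ gives an isomorphism
\begin{equation}\label{section}
i_Y(\pi)\simeq C(Y/\bQ)\otimes\pi,
\end{equation}
functorial in $\pi$. For $\sigma=\plim\pi_j$ put $i(\sigma)=\plim i_Y(\pi_j)$, the limit being over $Y$ and $j$.
Left translations make $i(\sigma)$ an object of $\Rep_c(\wh\BG)$. Evaluation at $1$ is a map
$\ev:i(\sigma)\to\sigma$ in $\Rep_c(\wh\bQ)$.

\begin{lem}\label{frobenius}
Composition with $\ev$ is a bijection
$\Hom_{\wh\BG}(\Pi,i(\sigma))\to\Hom_{\wh\bQ}(\Pi,\sigma)$. In particular, the
map $\eta:\Pi\to i(\Pi)$ corresponding to the identity is split injective over $\wh\bQ$.
\end{lem}

\begin{proof}
We may assume that $\sigma=\pi$ is smooth. Let $u:\Pi\to\pi$ be $\wh\bQ$-equivariant.
For $v$ in a suitable term of $\Pi$, the function $y\mapsto u(y^{-1}v)$ on $\wh Y$ is defined
and locally constant. On a deeper term it lies in $i_Y(\pi)$, by associativity. The resulting
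maps $\Pi\to i_Y(\pi)$ are compatible, and by associativity again they form a morphism of
$\wh\BG$-representations. The same formula recovers any morphism $\Pi\to i(\pi)$ from its
composition with $\ev$. Lastly, $\ev\circ\,\eta$ is the identity.
\end{proof}

\section{The functor of coinvariants}\label{sect coinv}

\ssec{}\label{regular}

We recall what we need about $M$ from \cite[Sect. 5]{GK1} and \cite[Sect. 5]{GK2}. Let $\bQ$ be
standard and let $Y=Y\bQ$ be a Schubert set. Consider the locally constant functions $m$ on $\wh Y/U$
that have compact support modulo $\bK^*$ and satisfy $m(zy)=c(z)^{-1}m(y)$ for $z\in\bK^*$.
Let $M(Y,U)$ be the tensor product of this space with the line of left Haar measures on $\bQ/U$. Then
$$M=\plim M(Y,U).$$
The transition maps are restriction in $Y$ and integration along the fibers in $U$. They are surjective.

In the references this is written for $\bQ=\bP$. Any other $\bQ$ gives the same object.
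Indeed, the two families of subgroups are mutually cofinal, and the lines of measures differ by a factor
independent of $U$, which we trivialize.

The group $\wh\BG$ acts on $M$ by left translations. There is a commuting action of the opposite extension
$\wh\BG'$, at a level $c'$, which we write on the right. An element lying over
$g\in\BG$ acts as right translation by $g$, combined with an identification of one-dimensional factors.
We use two results of \cite{GK2}.

\smallskip

\noindent(M1) (Proposition 4.2(1) and Sect. 5.4--5.5.) The object $M$, with both actions, also has the
mirror presentation. Its terms are spaces of functions on $U\backslash\wh Y'$, where $\wh Y'$ is the preimage
of $Y$ in $\wh\BG'$, and $\wh\BG'$ acts on it by plain right translations. The two presentations are identified,
for each $Y$, by integration along the fibers of maps $\bG^m\backslash Y\to Y/\bG^n$. In particular, the
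identification commutes with restriction in $Y$.

\smallskip

\noindent(M2) (Lemma 0.6.) A map of pro-vector spaces between two representations is a morphism of
representations, provided that its source is strict and that it commutes with each element of the group.

\ssec{}

For a subgroup $H\subset\wh\BG$, the quotient $M_H$ is a strict representation of $\wh\BG'$
\cite[Corollary 1.10]{GK2}. Each element of $\wh\BG'$ is an automorphism of $M$ in $\Rep_c(\wh\BG)$.
So, by (M2), evaluation on $M$ defines for any two subgroups a map
\begin{equation}\label{two subgroups}
\Hom(\Coinv_{H_1},\Coinv_{H_2})\to\Hom_{\wh\BG'}(M_{H_1},M_{H_2}).
\end{equation}
For $H_1=H_2$ this is \eqref{the map}. It is the map of \cite[Theorem 3.3]{GK2}, with the names of
the two levels interchanged.

\begin{thm}\label{main}\hfill

\smallskip

\noindent{\em(a)} If $H_2$ is bounded, then \eqref{two subgroups} is an isomorphism for every $H_1$.

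\smallskip

\noindent{\em(b)} If $H$ is unbounded, then $M_H=0$.
\end{thm}

The proof is given in Section \ref{sect proof}. By Lemma \ref{group objects}, part (a) contains the theorem of \cite{GK2}.

\begin{cor}
The map \eqref{the map} is an isomorphism if and only if $H$ is bounded or $\Coinv_H=0$.
If $c$ is trivial, it is an isomorphism if and only if $H$ is bounded.
\end{cor}

For the last assertion, note that the trivial representation has non-zero coinvariants.

\medskip

\noindent{\it Remark.} The proof in \cite[Sect. 4.6]{GK2} identifies $\Pi_H$ with the semi-invariants of
$\Pi$ against $M_H$, formed with respect to $\bP$. That identification can be false for bounded $H$. Take $G=SL_2$,
$c=1$, $\Pi=\BC$, and let $H$ be the standard maximal parahoric subgroup other than $\bP$. The
semi-invariants are a sub-object of $i(\BC)_H$, where $i$ is induction from $\bP$. Every $H$-orbit on $\BG/\bP$ has
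positive dimension, and contains a $\bT$-fixed point at which all tangent weights are equal to one root.
So no orbit has an invariant measure, and $i(\BC)_H=0$, whereas $\Pi_H=\BC$. This is why we let $\bQ$ depend on $H$.

\ssec{}

Let $\ol E(\BG,H)_c$ be the algebra of endomorphisms of the functor $\Pi\mapsto\varprojlim\Pi_H$, which takes
values in vector spaces. For quasi pro-unipotent $H$, the map $E(\BG,H)_c\to\ol E(\BG,H)_c$ is shown to be
injective in \cite[Proposition 3.8]{GK2}, and its surjectivity is left open.

\begin{thm}\label{limit}
For every bounded $H$, the map $E(\BG,H)_c\to\ol E(\BG,H)_c$ is an isomorphism.
\end{thm}

\section{Proof of Theorem \ref{main}}\label{sect proof}

\ssec{}

Fix a standard $\bQ$. Put $D_U=M(\bQ,U)$ and $D=\plim D_U$, and let $\res:M\to D$ be the restriction map.
The space $D_U$ is the usual Hecke algebra of $\wh\bQ/U$ with central character $c$.

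The group $\wh\bQ$ acts on each $M(Y,U)$ on the right, by translation of functions and by conjugation on the line of
measures. A section over $Y/\bQ$ gives an isomorphism
\begin{equation}\label{M local}
M(Y,U)\simeq C(Y/\bQ)\otimes D_U,
\end{equation}
under which this action is right translation of measures on the second factor. Elements of $\wh\bQ$ and of
$\wh\bQ'$ lying over the same element of $\bQ$ act on $M$ by proportional operators. By (M2), a map between two of
the quotients $M$, $M_H$, $D$, $D_H$ is therefore right $\wh\bQ$-equivariant if and only if it is $\wh\bQ'$-equivariant.

For a right representation $\tau$ and a left representation $\sigma$ of $\wh\bQ$, let $\tau\otimes_\bQ\sigma$ be the
termwise tensor product over the group. As for any locally compact totally disconnected group, the action maps give
$$D\otimes_\bQ\sigma\simeq\sigma\quad\text{and}\quad\tau\otimes_\bQ D\simeq\tau.$$
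For $H\subset\wh\bQ$ the first isomorphism and \eqref{termwise} give
\begin{equation}\label{coinv as tensor}
D_H\otimes_\bQ\sigma\simeq\sigma_H.
\end{equation}

\begin{lem}\label{two sides}
Let $\sigma\in\Rep_c(\wh\bQ)$ and $H\subset\wh\bQ$.

\smallskip

\noindent{\em(a)} The formula $\theta(m\otimes v)(y)=\res(y^{-1}m)\cdot v$ defines a surjection
$\theta:M\otimes\sigma\to i(\sigma)$ in $\Rep_c(\wh\BG)$, where $\wh\BG$ acts on the first factor. It induces an
isomorphism $M\otimes_\bQ\sigma\simeq i(\sigma)$.

\smallskip

\noindent{\em(b)} For any representation $\Pi'$ of $\wh\BG'$ at level $c'$, composition with $\res_H:M_H\to D_H$ is a bijection
$\Hom_{\wh\BG'}(\Pi',M_H)\to\Hom_{\wh\bQ'}(\Pi',D_H)$.
\end{lem}

\begin{proof}
The map $\theta$ corresponds by Lemma \ref{frobenius} to $M\otimes\sigma\to D\otimes\sigma\to\sigma$. In the coordinates
\eqref{section} and \eqref{M local} its terms are the action maps
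$$C(Y/\bQ)\otimes D_U\otimes\pi\to C(Y/\bQ)\otimes\pi.$$
This proves (a).

Comparing \eqref{section} with \eqref{M local} also shows that $\res$ induces an isomorphism $M\simeq i(D)$.
Apply this to the mirror presentation. By (M1), restriction to $\bQ$ defines the same quotient $D$ of $M$ in both
presentations. So $\res$ induces an isomorphism $M\simeq i'(D)$, where $i'$ is induction from $\wh\bQ'$ to $\wh\BG'$.
Under it the left action of $H$ on $M$ is induced by its left action on $D$. By \eqref{section}, $i'$ is termwise the
tensor product with $C(\bQ\backslash Y)$, so it commutes with $H$-coinvariants. Hence $M_H\simeq i'(D_H)$, with evaluation
map $\res_H$. Now (b) follows from Lemma \ref{frobenius}.
\end{proof}

\ssec{Proof of part (b)}

Take $\bQ=\bP$. Suppose that $M_H\neq0$. Then there is a non-zero $H$-invariant map $u$ from $M$ to a vector space $V$, and it factors
through some $M(Y,U)$. By \eqref{M local}, $u$ is a distribution on $Y/\bP$ with values in $\Hom(D_U,V)$. Its support is a
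non-empty bounded subset $\Sigma\subset\BG/\bP$.

The set $\Sigma$ does not change when $Y$ grows. It does not change when $U$ shrinks either, because the maps
$D_{U'}\to D_U$ are surjective. So it depends only on $u$, and the support of $u\circ h$ is $h^{-1}\Sigma$. Thus $H$ preserves $\Sigma$,
and so $H$ is bounded.

\ssec{Injectivity in part (a)}\label{injectivity}

Conjugating $H_1$ or $H_2$ changes \eqref{two subgroups} by an isomorphism. So we may assume that $H_2\subset\wh\bQ$.
Put $F=\Coinv_{H_2}$.

Since $\Pi\to\Pi_{H_1}$ is surjective, it is enough to consider a natural map $\alpha_\Pi:\Pi\to F(\Pi)$ with $\alpha_M=0$, and to show
that $\alpha=0$.

Let $V$ be a vector space. The maps $M\to M\otimes V$ given by the vectors of $V$ are jointly surjective, because $M$ is strict.
By naturality, $\alpha_{M\otimes V}=0$. For a pro-vector space $\BV=\plim V_a$ we have $F(M\otimes\BV)=\varprojlim F(M\otimes V_a)$, so
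$\alpha_{M\otimes\BV}=0$ as well.

By Lemma \ref{two sides}(a), $i(\Pi)$ is a quotient of $M\otimes\Pi$, so $\alpha_{i(\Pi)}=0$. Hence $F(\eta)\circ\alpha_\Pi=0$.
But $\eta$ splits over $\wh\bQ\supset H_2$, so $F(\eta)$ is injective. Therefore $\alpha_\Pi=0$.

\ssec{Surjectivity in part (a)}\label{surjectivity}

By part (b) we may assume that $H_1$ is bounded. Let $\phi:M\to F(M)$ be $\wh\BG'$-equivariant and $H_1$-invariant. Put
$$\psi=F(\res)\circ\phi:M\to F(D).$$
This map is right $\wh\bQ$-equivariant. Using Lemma \ref{two sides}(a) and \eqref{coinv as tensor}, define a map, natural in
$\sigma\in\Rep_c(\wh\bQ)$, by
$$\psi_\sigma:\ i(\sigma)\simeq M\otimes_\bQ\sigma\xrightarrow{\ \psi\otimes1\ }F(D)\otimes_\bQ\sigma\simeq F(\sigma).$$
For $\Pi\in\Rep_c(\wh\BG)$ put
\begin{equation}\label{inverse}
\alpha_\Pi=\psi_\Pi\circ\eta:\Pi\to F(\Pi).
\end{equation}

We first check that $\alpha_\Pi$ factors through $\Pi_{H_1}$. The map $\psi_\sigma\circ\theta$ factors through
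$M_{H_1}\otimes\sigma=(M\otimes\sigma)_{H_1}$. Since $\theta$ is a surjection of representations and $\Coinv_{H_1}$ is right exact,
$\psi_\sigma$ factors through $i(\sigma)_{H_1}$. The claim follows because $\eta$ is $\wh\BG$-equivariant.

It remains to show that $\alpha_M=\phi$. Both maps are $\wh\BG'$-equivariant, the first by naturality and (M2).
By Lemma \ref{two sides}(b) it suffices to show that $F(\res)\circ\alpha_M=\psi$. Naturality of $\psi_\sigma$ gives
$$F(\res)\circ\alpha_M=\psi_D\circ e,\qquad e=i(\res)\circ\eta:M\to i(D).$$
Explicitly, $e(m)(y)=\res(y^{-1}m)$. For $d\in D$ we have
$$\theta(m\otimes d)(y)=\res(y^{-1}m)\cdot d=\res(y^{-1}m\cdot d)=e(m\cdot d)(y).$$
So the isomorphism $i(D)\simeq M\otimes_\bQ D$ turns $e$ into the inverse of the action map $M\otimes_\bQ D\simeq M$. The isomorphism
$F(D)\otimes_\bQ D\simeq F(D)$ is also the action map, and $\psi$ commutes with the right action. Hence $\psi_D\circ e=\psi$. \qed

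\section{Proof of Theorem \ref{limit}}\label{sect limit}

\ssec{}

We may assume that $H\subset\wh\bQ$. Put $F=\Coinv_H$ and $\ol F=\varprojlim\circ\,F$.

Call $\Pi\in\Rep_c(\wh\BG)$ {\it metrizable} if it is given by a countable system of smooth representations of $\wh\bQ$ with surjective
transition maps. Examples are $M\otimes V$ for a vector space $V$, and $i(\pi)$ for smooth $\pi$. For such $\Pi$, the space $\ol F(\Pi)$ is complete and
metrizable, and it surjects onto every term of $F(\Pi)$. Endomorphisms of $F(\Pi)$ are then the same as continuous endomorphisms of $\ol F(\Pi)$.

In particular, an element of $E(\BG,H)_c$ that acts by zero on $\ol F(M)$ acts by zero on $F(M)$. It vanishes by Theorem \ref{main}.
This proves injectivity.

\begin{lem}\label{continuity}
Let $\beta$ be an endomorphism of $\ol F$, and let $\Pi$ be metrizable. Then $\beta_\Pi$ is continuous. If $\beta_\Pi=0$, then
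$\beta_{\Pi\otimes V}=0$ for every vector space $V$.
\end{lem}

\begin{proof}
Choose a basis $\{e_a\}$ of $V$. Since $F(\Pi\otimes V)=F(\Pi)\otimes V$, the space $\ol F(\Pi\otimes V)$ consists of the families $(x_a)$ in
$\ol F(\Pi)$ that tend to $0$. Naturality with respect to the coordinate maps $\Pi\otimes V\to\Pi$ shows that $\beta$ sends
$(x_a)$ to $(\beta_\Pi x_a)$. This gives the second assertion. For a countable basis it shows that $\beta_\Pi$ takes null sequences
to null sequences, which gives the first.
\end{proof}

\ssec{}

Let $\beta\in\ol E(\BG,H)_c$. By the lemma, $\beta_M$ comes from an endomorphism of $M_H$. This endomorphism commutes with
$\wh\BG'$, by naturality and (M2). By Theorem \ref{main} it comes from an element of $E(\BG,H)_c$. Subtracting this element, we may
assume that $\beta_M=0$, and we must show that $\beta=0$.

Let $\pi$ be smooth. By the lemma, $\beta_{M\otimes\pi}=0$. The map $\ol F(M\otimes\pi)\to\ol F(i(\pi))$ has dense image, since $\theta$ is
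termwise surjective. As $\beta_{i(\pi)}$ is continuous, it vanishes.

For any $\Pi$, write $\Pi=\plim\pi_j$ over $\wh\bQ$. The map $\eta$ embeds $\ol F(\Pi)$ in
$\ol F(i(\Pi))=\varprojlim\ol F(i(\pi_j))$. Hence $\beta_\Pi=0$. \qed

\section{The spherical Hecke algebra}\label{sect spherical}

\ssec{}

From now on $\bQ=H=\bP$. For $\lambda\in\Lambda$ we write $\wh\lambda$ for a lift of $t^\lambda$ to $\wh\BG$. Define
$W$-invariant bilinear forms $\kappa$ and $\kappa_0$ on $\Lambda$ by
$$\mu(s)^{-1}\,\wh\lambda\,\mu(s)=s^{\kappa(\lambda,\mu)}\,\wh\lambda\quad(s\in\bK^*),\qquad
\kappa_0(\lambda,\mu)=\sum_{\alpha>0}\langle\alpha,\lambda\rangle\langle\alpha,\mu\rangle.$$
Consider the $W$-stable sublattice
$$\Lambda_c=\{\lambda\in\Lambda\ |\ c(s)^{\kappa(\lambda,\mu)}=|s|^{\kappa_0(\lambda,\mu)}\text{ for all }s\in\bK^*,\ \mu\in\Lambda\},$$
and let $\Lambda_c^+$ be its set of dominant elements.

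\begin{thm}\label{spherical}
To each lift $\wh\lambda$ of each $\lambda\in\Lambda_c^+$ one can attach an element $h_{\wh\lambda}\in E(\BG,\bP)_c$ so that
$$h_{\wh\mu}\,h_{\wh\lambda}=h_{\wh\lambda\wh\mu},\qquad h_{z\wh\lambda}=c(z)^{-1}h_{\wh\lambda}\quad(z\in\bK^*).$$
If one lift is chosen for each $\lambda\in\Lambda^+_c$, these elements form a basis of $E(\BG,\bP)_c$.
\end{thm}

Let $\epsilon(\lambda,\mu)\in\bK^*$ be the commutator of $\wh\lambda$ and $\wh\mu$. For Matsumoto's extension attached to the tame
symbol, $\epsilon=(-1)^\kappa$.

\begin{cor}\label{BK}\hfill

\smallskip

\noindent{\em(a)} Assume that $G$ is semi-simple and $c$ is unramified, or that $\epsilon=(-1)^\kappa$. Then
$E(\BG,\bP)_c\simeq\BC[\Lambda_c^+]$. In particular, this algebra is commutative.

\smallskip

\noindent{\em(b)} Assume that $G$ is semi-simple and $\kappa_0=h\kappa$ for a number $h$, and put $\chi=c\,|\cdot|^{-h}$. If $\chi$ has infinite
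order, then $E(\BG,\bP)_c=\BC$. If $\chi$ has finite order $d$, then
$$\Lambda_c=\{\lambda\in\Lambda\ |\ \kappa(\lambda,\Lambda)\subset d\,\BZ\}.$$
At the critical level $\chi=1$ we have $\Lambda_c=\Lambda$.
\end{cor}

For the basic extension of an almost simple simply connected group, $h$ is the dual Coxeter number $h^\vee$. The corollary
proves Conjectures 1.10 and 1.12 of \cite{BK}, since the embedding in the latter is given by the same integrals as our $h_{\wh\lambda}$.

\begin{proof}
For (a) it suffices to show that $c\circ\epsilon$ is trivial on $\Lambda_c$. Indeed, the resulting extension of $\Lambda_c$ by $\BC^*$ is
then commutative, so it splits.

If $\epsilon=(-1)^\kappa$, take $s=-1$ in the definition of $\Lambda_c$. In general $\epsilon$ is bimultiplicative,
alternating and $W$-invariant. Applying the reflection $s_\alpha$ gives $\epsilon(\alpha^\vee,\mu)^2=1$. If $G$ is semi-simple, it follows that
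the values of $\epsilon$ are roots of unity. They lie in $O^*$, on which an unramified $c$ is trivial.

In (b), the condition defining $\Lambda_c$ reads $\chi^{\kappa(\lambda,\mu)}=1$, and $\kappa$ is non-degenerate.
\end{proof}

\ssec{}

For dominant $\lambda$ put
$$N_\lambda=N(\bK[[t]])/t^\lambda N(\bK[[t]])t^{-\lambda}.$$
This is an affine space, which $n\mapsto nt^\lambda\bP$ identifies with the open cell of the orbit
$\on{Gr}^\lambda=\bP t^\lambda\bP/\bP$. We give it the invariant measure for which the image of $N(O[[t]])$ has volume $1$.
For $f\in i_Y(\BC)$ with $Y\supset\bP t^\lambda\bP$ set
\begin{equation}\label{integral}
\psi_{\wh\lambda}(f)=\int_{N_\lambda}f(n\wh\lambda)\,dn.
\end{equation}

\begin{prop}\label{convergence}
For $\lambda\in\Lambda_c^+$ the integral \eqref{integral} converges absolutely.
\end{prop}

We prove this in Section \ref{sect convergence}. Let us deduce Theorem \ref{spherical}.

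\ssec{Reduction to invariant functionals}\label{functionals}

Taking the total mass identifies $D_\bP$ with $\BC$. By Theorem \ref{main} and Lemma \ref{two sides}(b), $E(\BG,\bP)_c$ is the space of
$\bP$-bi-invariant functionals on $M$. By Lemma \ref{two sides}(a), these are the $\bP$-invariant functionals $\psi$ on $i(\BC)$.

Formula \eqref{inverse} shows that the element $\alpha$ attached to $\psi$ is induced by
$$\Pi\to i(\Pi_\bP)=i(\BC)\otimes\Pi_\bP\xrightarrow{\ \psi\otimes1\ }\Pi_\bP,$$
where the first arrow sends $v$ to $g\mapsto g^{-1}v$. In particular, $\psi=\ev\circ\,\alpha_{i(\BC)}$. Hence, if $\alpha_1,\alpha_2$ correspond to
$\psi_1,\psi_2$, then $\alpha_1\alpha_2$ corresponds to
\begin{equation}\label{product}
f\mapsto\psi_2\bigl(g\mapsto\psi_1(g^{-1}f)\bigr).
\end{equation}

\ssec{The basis}\label{basis}

The elements of $i_Y(\BC)$ are the locally constant sections of a $\bP$-equivariant complex line bundle $\mathcal L$ on $Y/\bP$.
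Consider the invariant functionals on compactly supported sections of $\mathcal L$ over the homogeneous space $\on{Gr}^\lambda$.
They form a space of dimension at most $1$, which is non-zero exactly when $\mathcal L|_{\on{Gr}^\lambda}$ is equivariantly isomorphic to the bundle of
densities. In that case the functional is integration (see \cite[\S\S1--2]{BZ}).

The stabilizer of $t^\lambda$ acts on the two fibers through algebraic characters, followed by $c$ or by $|\cdot|$. It is generated by $\bT$ and
by (pro-)unipotent subgroups, so it is enough to compare the actions of $\bT$. The element $\mu(s)$ acts on the fiber of $\mathcal L$ by
$c(s)^{-\kappa(\lambda,\mu)}$. The tangent space contains each positive root $\alpha$ with multiplicity $\langle\alpha,\lambda\rangle$, so $\mu(s)$ acts on
densities by $|s|^{-\kappa_0(\lambda,\mu)}$. Thus the functional exists exactly for $\lambda\in\Lambda_c^+$.

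For such $\lambda$, the complement of the open cell has measure zero, so \eqref{integral} is the integral of a density over $\on{Gr}^\lambda$. By
Proposition \ref{convergence}, $\psi_{\wh\lambda}$ is a $\bP$-invariant functional on $i(\BC)$. Let $h_{\wh\lambda}$ be the corresponding element of
$E(\BG,\bP)_c$. The support of $\psi_{\wh\lambda}$ is the closure of $\on{Gr}^\lambda$, so these functionals are linearly independent.

Let $\psi$ be any non-zero invariant functional. Its support is a finite union of orbits. Choose an orbit $\on{Gr}^\lambda$ that is open in the
support. The restriction of $\psi$ to this orbit is non-zero, so $\lambda\in\Lambda_c^+$. Subtracting a multiple of $\psi_{\wh\lambda}$ makes the support
smaller. By induction, $\psi$ is a combination of the $\psi_{\wh\lambda}$ with $\on{Gr}^\lambda$ contained in its support.

\ssec{The product}

By \eqref{product}, $h_{\wh\mu}h_{\wh\lambda}$ corresponds to the functional
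$$f\mapsto\int_{N_\lambda}\int_{N_\mu}f\bigl(n\cdot\wh\lambda n'\wh\lambda^{-1}\cdot\wh\lambda\wh\mu\bigr)\,dn'\,dn.$$
Conjugation by $\wh\lambda$ respects the splitting over $N[[t]]$, as this group has no non-trivial algebraic characters. The projection
$N_{\lambda+\mu}\to N_\lambda$ has fiber $t^\lambda N_\mu t^{-\lambda}$. It is defined over $O$, so it is compatible with our measures. By
Proposition \ref{convergence} for $\lambda+\mu$ and Fubini's theorem, the double integral equals $\psi_{\wh\lambda\wh\mu}(f)$. The dependence of
$h_{\wh\lambda}$ on the lift is clear from \eqref{integral}. This proves Theorem \ref{spherical}. \qed

\section{Proof of Proposition \ref{convergence}}\label{sect convergence}

\ssec{}\label{dot}

Let $\wh T$ be the preimage of $T$ in the central extension. We identify $\xi\in X^*(\wh T)\otimes\BR$ with the positive character $|\xi|$ of
$\wh\bT$. The group $W\ltimes\Lambda$ acts on these characters by conjugation.

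Bars will denote the finite part of an affine root, and the image in $W$ of an element of $W\ltimes\Lambda$. Let $\Inv(w)$ be the set of affine roots
of $\bI$ that are not roots of $w\bI w^{-1}$. The formula
$$w\cdot\xi=w\xi+\sum_{\beta\in\Inv(w)}\ol\beta$$
defines the usual shifted action of $W\ltimes\Lambda$.

Write $|c|=|\cdot|^r$. Let $\xi_0$ be the character that equals $|c|$ on $\bK^*$ and is trivial on $\bT$. For $w\in W$ and $\mu\in\Lambda$ we have
\begin{equation}\label{dot formulas}
w\cdot\xi_0=\xi_0+\rho-w\rho,\qquad t^\mu\cdot\xi_0=\xi_0-r\kappa(\mu,-)+\kappa_0(\mu,-).
\end{equation}
Let $\Lambda'$ be the lattice of those $\mu$ for which $t^\mu\cdot\xi_0=\xi_0$. It is $W$-stable, it contains $\Lambda_c$, and $\Lambda/\Lambda'$ is
torsion-free. By \eqref{dot formulas},
\begin{equation}\label{critical}
w\cdot\xi_0=\xi_0+\rho-\ol w\rho\qquad\text{for }w\in W\ltimes\Lambda'.
\end{equation}

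\ssec{Rank one}\label{rank one}

A Borel function $\varphi\geq0$ on $\wh\BG$ is {\it of type $\xi$} if it is bounded on compact subsets of each $\wh Y$, is right $\bI^0$-invariant,
and satisfies $\varphi(ga)=|\xi(a)|^{-1}\varphi(g)$ for $a\in\wh\bT$.

Let $\alpha_i$ be a simple affine root. The corresponding map from $SL_2$ to $G((t))$ lifts uniquely to the central extension. This gives root
subgroups $u_{\pm i}$, a coroot $\alpha_i^\vee$ of $\wh T$, and a representative $\dot s_i$ of the reflection. Put
$$(A_i\varphi)(g)=\int_\bK\varphi(g\,u_i(y)\dot s_i)\,dy.$$

Let $\varphi$ be of type $\xi$, and put $m=\langle\xi,\alpha_i^\vee\rangle$. In $SL_2$ we have
$u_i(y)\dot s_i\in u_{-i}(y^{-1})\,\alpha_i^\vee(y)\,u_i(\bK)$ for $y\neq0$. So for $|y|>1$ the integrand equals
$|y|^{-m}\varphi(g\,u_{-i}(y^{-1}))$. If $m>1$, it follows that the integral converges and is bounded on compact sets. A change of variables then
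shows that $A_i\varphi$ is of type $s_i\cdot\xi$. Note that
\begin{equation}\label{exponent}
s_i\cdot\xi-\xi=(1-m)\,\ol\alpha_i.
\end{equation}

\ssec{}

Let $\lambda\in\Lambda_c^+$, and choose a reduced expression $t^\lambda=s_{i_1}\cdots s_{i_l}\,\omega$ with $\omega$ of length zero. Put
$$\beta_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j}),\qquad w_j=s_{i_{j+1}}\cdots s_{i_l}\,\omega.$$
The $\beta_j$ are the elements of $\Inv(t^\lambda)$. These are the affine roots $\alpha+n$ with $\alpha>0$ and $0\leq n<\langle\alpha,\lambda\rangle$, whose root
subgroups give coordinates on $N_\lambda$.

Extend $|f|$ by zero to $\wh\BG$. It is of type $\xi_0$, so $\varphi(g)=|f(g\dot\omega)|$ is of type $\omega\cdot\xi_0$, where $\dot\omega$ is a lift of $\omega$.
Up to a positive constant,
$$\int_{N_\lambda}|f(n\wh\lambda)|\,dn=(A_{i_1}\cdots A_{i_l}\varphi)(1).$$
By Sect. \ref{rank one}, it is enough to prove that $m_j=\langle w_j\cdot\xi_0,\alpha_{i_j}^\vee\rangle$ exceeds $1$ for every $j$.

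If $\alpha=\ol\beta_j$, then $\langle\alpha,\lambda\rangle\alpha^\vee=\lambda-s_\alpha\lambda$ is a non-zero element of $\Lambda'$. Hence $\alpha^\vee\in\Lambda'$, and the
reflection $s_{\beta_j}$ lies in $W\ltimes\Lambda'$. Since $w_j=s_{\beta_1}\cdots s_{\beta_j}t^\lambda$, all the $w_j$ lie in $W\ltimes\Lambda'$.

Apply \eqref{critical} to $w_j$ and to $w_{j-1}=s_{i_j}w_j$, and compare with \eqref{exponent}. We get
$$1-m_j=\langle\ol w_j\rho,\ol\alpha_{i_j}^\vee\rangle.$$
The image of $t^\lambda$ in $W$ is trivial, so $\ol w_j^{-1}\,\ol\alpha_{i_j}=-\ol\beta_j$. Therefore
$$m_j=1+\langle\rho,\ol\beta_j^\vee\rangle\geq2,$$
because $\ol\beta_j$ is a positive root. \qed

\section{The center of the Cherednik algebra}\label{sect center}

\ssec{}

Let $G$ be almost simple and simply connected, $\wh\BG$ the basic extension, and $c$ unramified. Thus $\kappa_0=h^\vee\kappa$.
Put $\zeta=c(\varpi)q^{h^\vee}$, so that $\Lambda_c$ consists of the $\lambda$ with $\zeta^{\kappa(\lambda,\mu)}=1$ for all $\mu$.

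Let $\bI^{00}=T(O)\bI^0$. By \cite{Ka}, \cite[Corollary 4.4]{GK1} and \cite[Corollary 3.6]{GK2}, the algebra $\ddot\sH=E(\BG,\bI^{00})_c$ is
Cherednik's algebra, with both lattices equal to $\Lambda$. It has the following generators (see \cite[Sect. 8.1]{GK2}).
The element $X^\mu$, for $\mu\in\Lambda$, acts as $q^{\langle\rho,\mu\rangle}\mu(\varpi)$. The element $T_i$, for a simple affine root $\alpha_i$, comes from
the Iwahori--Hecke algebra of the Levi quotient of the corresponding parahoric subgroup $\wh\bP_i$. In particular, $T_i$ acts functorially on the
$\bI^{00}$-coinvariants of every representation of $\wh\bP_i$.

The relations between the $T_i$ and the $X^\mu$ are Bernstein's, for the shifted action of Sect. \ref{dot}. Under this action $W$ permutes the
$X^\mu$, and $t^\nu$ multiplies $X^\mu$ by $\zeta^{\pm\kappa(\nu,\mu)}$. These relations imply that a Laurent polynomial in $X$ fixed by $s_i$ commutes
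with $T_i$. The $X^\mu$ and the $T_i$ with $i\neq0$ generate the Iwahori--Hecke algebra $\dot\sH$ of $G(\bK)$.

We use the following results. The first two are due to Cherednik and hold for all values of the parameters; see \cite[Chapter 3]{Ch}, and also
\cite[Sect. 2]{SSV}.

\smallskip

\noindent(C1) There is a subalgebra $\BC[Y]\simeq\BC[\Lambda]$ such that multiplication $\dot\sH\otimes\BC[Y]\to\ddot\sH$ is bijective. Each $Y^\mu$ is,
up to a scalar, a product of elements $T_i^{\pm1}$ along a reduced word for the translation by $\mu$.

\smallskip

\noindent(C2) There is an anti-involution of $\ddot\sH$ that exchanges $X^\mu$ and $Y^{-\mu}$.

\smallskip

\noindent(C3) \cite[Theorem 7.9]{GK2} There is a representation $\Pi^{\on{thick}}\in\Rep_c(\wh\BG)$ whose $\bI^{00}$-coinvariants form a free
$\ddot\sH$-module of rank one.

\medskip

Let $J\subset\dot\sH$ be the kernel of the character given by the trivial representation. For a smooth representation $\pi$ of $G(\bK)$, the
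$T(O)N(\bK)$-coinvariants are the Iwahori-fixed vectors, and their quotient by $J$ is $\pi_{G(\bK)}$ (see \cite{Bo}). Applying this to the terms
of $\Pi_{\bG^1}$ gives
$$\Pi_\bP=\Pi_{\bI^{00}}/J\,\Pi_{\bI^{00}}.$$
Hence central elements of $\ddot\sH$ act on $\Pi_\bP$. We obtain the homomorphism $j_c:Z(\ddot\sH)\to E(\BG,\bP)_c$ of \cite[Conjecture 1.13]{BK}.

\begin{thm}\label{center}
For $p\in\BC[\Lambda_c]^W$ the element $p(Y)$ is central in $\ddot\sH$, and $p\mapsto j_c(p(Y))$ is an isomorphism
$$\BC[\Lambda_c]^W\simeq E(\BG,\bP)_c.$$
In particular, $j_c$ is surjective.
\end{thm}

\begin{proof}
The polynomial $p(X)$ is fixed by $W$ and by all translations, so it is central. By (C2), $p(Y^{-1})$ is central. The algebra $\BC[\Lambda_c]^W$
is stable under inversion, and the first assertion follows.

By (C3) and (C1), $(\Pi^{\on{thick}})_\bP\simeq\ddot\sH/J\ddot\sH\simeq\BC[Y]$. The operator $j_c(p(Y))$ sends the class of $1$ to $p(Y)$.
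So our map is injective.

Let $S$ be a finite set of dominant coweights that is stable under $-w_0$, where $w_0\in W$ is the longest element, and is closed under passing to
smaller dominant coweights. The union $Z_S$ of the $\bP t^\nu\bP$ with $\nu\in S$ is a Schubert set, stable under inversion. We claim that for
$\mu\in WS$ the functional $\ev\circ\,Y^\mu$ on $i(\BC)_{\bI^{00}}$ is supported in $Z_S/\bP$.

Suppose that a functional $u$ on this space factors through $i_Z(\BC)$ for a Schubert set $Z$. Then it also factors through $i_{\bP_iZ}(\BC)$. The
latter is a quotient of $i(\BC)$ as a representation of $\wh\bP_i$, so $u\circ T_i^{\pm1}$ factors through it too. Starting from $\ev$ and using (C1), we
find that $\ev\circ\,Y^\mu$ is supported in $\bP_{i_l}\cdots\bP_{i_1}\bP/\bP$, where $(i_l,\dots,i_1)$ is a reduced word for $t^\mu$ or $t^{-\mu}$. This set
lies in $Z_S/\bP$, as claimed.

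Let $p$ be the sum of the monomials in the $W$-orbit of some $\nu\in S\cap\Lambda_c$. By Sect. \ref{functionals}, $j_c(p(Y))$ corresponds to the functional
$\ev\circ\,p(Y)$. By the claim and Sect. \ref{basis}, it is a combination of the $h_{\wh\lambda}$ with $\lambda\in S\cap\Lambda_c$. We thus have an injective map
between two spaces of dimension $|S\cap\Lambda_c|$, which must be bijective. The sets $S$ exhaust the dominant coweights, so Theorem \ref{spherical}
completes the proof.
\end{proof}

\end{document}
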